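\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\law}{\mathcal{L}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\remark}{\medskip\noindent{\bf Remark.\ }}

\begin{document}

\title{Total variation approximation by quasi-equilibria, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov population model can appear to be in equilibrium long before it dies out
or becomes stationary. Approximations to this behaviour usually presuppose that the
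quasi-equilibria have been identified, and treat either a few of them or a single
time scale. We show that apparent equilibrium is by itself enough for a complete
description. Suppose that, from each initial state of a countable Markov chain, the
distribution changes by at most $\delta$ in total variation between times $T$
and~$2T$. Then there are mutually singular quasi-equilibrium distributions, and a
Markov chain switching between them at rate at most $C\delta/T$, that reproduce the
distribution of the original chain to within $C\delta$ at \emph{every} time $t\ge T$.
The constant $C$ is absolute, and the order $\delta$ is best possible. The chain need
not be reversible, and there may be infinitely many quasi-equilibria. Mean extinction
times are reproduced to within~$3T$. The approximation extends to all Markov processes
with transition densities.
\end{abstract}

\section{Introduction}

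A population of typical size $N$, with individuals of $d$ types, is commonly modelled
as a Markov chain on $\Z_+^d$ with transitions
\begin{equation}\label{model}
  X\ \to\ X+J\quad\text{at rate}\quad N\alpha_J(X/N),\qquad J\in\jj ,
\end{equation}
for a finite set of jumps $\jj$. Near a stable equilibrium of the drift
$\sum_J J\alpha_J$, the distribution of the chain soon stops changing perceptibly,
although the population may be certain to die out in the end. There can be several
such regimes. In a metapopulation made up of weakly connected patches, their number is
exponential in the number of patches, and their lifetimes can be of many different
orders.

The quasi-stationary distributions of Darroch \& Seneta (1965) were designed to
describe apparent equilibrium, but on an infinite state space there may be none, or
many. Barbour \& Pollett (2010, 2012) worked instead with the equilibrium distribution
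of a returned process, which they called a quasi-equilibrium distribution. They
supposed that some state $s$ is reached quickly and revisited many times before
absorption, and they obtained total variation approximation to $\law(X(t))$ over a
long range of times, ending well before the process escapes from the neighbourhood
of~$s$. More is now known for models of the form \eqref{model} near one stable positive
equilibrium. Barbour, Brightwell \& Luczak (2025) establish cutoff. Chazottes, Collet
\& M\'el\'eard (2019) and Hou, Yan \& Zhou (2026) approximate the distributions of
birth and death processes by mixtures of a quasi-stationary distribution and the point
mass at zero.

Two general questions lie behind this work. Is apparent equilibrium always explained by
quasi-equilibrium distributions? And do these distributions go on describing the
process once it has begun to move between them? We answer both in the affirmative. Our
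only assumption on the chain $X$ is that
\begin{equation}\label{plateau}
  \dtv\bigl(\law_x(X(t)),\law_x(X(T))\bigr)\ \le\ \delta
  \qquad\text{for all $x$ and all } T\le t\le 2T,
\end{equation}
where $\law_x$ denotes distribution given $X(0)=x$. From this, we construct mutually
singular distributions $(\pi_i,\,i\in I)$ and a Markov chain $Y$ on $I$, with jump
rates at most $C\delta/T$ and with initial distribution depending on~$x$, such that
\begin{equation}\label{main}
  \sup_x\ \sup_{t\ge T}\
  \dtv\Bigl(\law_x(X(t)),\ \sum_{i\in I}\pr[Y(t)=i]\,\pi_i\Bigr)\ \le\ C\delta .
\end{equation}
The constant $C$ is absolute. In particular, it does not depend on the number of
quasi-equilibria, and the error does not accumulate, however many switches have
occurred by time~$t$. Conversely, such an approximation implies \eqref{plateau}, with a
constant multiple of~$\delta$.

The reduction of a chain to a slower one goes back at least to Simon \& Ando (1961).
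Coderch, Willsky, Sastry \& Casta\~non (1983) and Rohlicek \& Willsky (1988) obtained
approximations uniform in time, for a fixed finite chain with a perturbation parameter
tending to zero. For symmetric semigroups, Davies (1982) derived metastable states from
finitely many small eigenvalues. Beltr\'an \& Landim (2010), Landim, Loulakis \&
Mourragui (2018) and Landim, Marcondes \& Seo (2025) give criteria for convergence to a
Markov chain on a given family of wells, on a given time scale. Error bounds for
reduced models are also to be found in Sarich, No\'e \& Sch\"utte (2010) and in
Macieszczak, Rose, Lesanovsky \& Garrahan (2021). We know of no earlier total variation
bound that is uniform both in time and in the chain.

The proof has two parts. The first is a structure theorem for stochastic matrices $P$
such that $P^2$ is close to~$P$. The case $P^2=P$ is classical (Doob 1942), and a
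related problem for projections on $\ell_1^n$ was studied by Zippin (1981). Kitaev
(2024) proved a factorization theorem for almost idempotent quantum channels in finite
dimensions, with constants independent of the dimension. For \emph{finite} state
spaces, our Theorem~\ref{factor} is essentially the commutative case of his result. Our
argument is different and elementary, and it covers infinite state spaces.

Iterating such a factorization gives an error bound of order $\delta t/T$, which
becomes useless just when switches start to occur. The second part of the proof removes
the factor $t/T$. We show that the process regenerates exactly in each
quasi-equilibrium, and that the remaining errors only concern the timing of the
switches. These errors are then absorbed by the randomness of the holding times, which
is also the resource used in the coupling of Barbour \& Pollett.

The quasi-equilibrium distributions are constructed in Section~\ref{wells}. The main
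result, Theorem~\ref{main-thm}, is proved in Section~\ref{markov}, together with its
consequences for extinction times and its extension to general state spaces. In
Section~\ref{MPP}, we treat population processes with several stable equilibria, and
metapopulations formed from them.

\section{The quasi-equilibrium distributions}\label{wells}

For stochastic matrices with the same countable index sets, write
\[
  \dtv(P,P')\ :=\ \sup_x\dtv\bigl(P(x,\cdot),P'(x,\cdot)\bigr)
  \ =\ \tfrac12\sup_x\sum_y|P(x,y)-P'(x,y)| .
\]
This distance does not increase if both matrices are multiplied, on either side, by the
same stochastic matrix. The letter $C$ always denotes an absolute constant, whose value
may change from one appearance to the next.

Let $P$ be a stochastic matrix on a countable set $S$. An \emph{$\e$-factorization}
of $P$ consists of a countable set $I$ and stochastic matrices $U$ on $S\times I$ and
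$V$ on $I\times S$ such that
\begin{equation}\label{eps-fact}
  \dtv(P,UV)\le\e\qquad\text{and}\qquad\dtv(VU,\Id)\le\e .
\end{equation}
We write $\pi_i:=V(i,\cdot)$. Since $\dtv(P(y,\cdot),\pi_i)\le\e+1-U(y,i)$, it follows
from \eqref{eps-fact} that
\begin{equation}\label{pure}
  \sum_y\pi_i(y)\,\dtv(P(y,\cdot),\pi_i)\ \le\ 2\e,\qquad i\in I .
\end{equation}
It also follows that $\dtv(P,P^2)\le4\e$. Our aim in this section is the converse.

Suppose, then, that $\dtv(P,P^2)\le\delta$ for some $\delta>0$. In the four lemmas
below, $\delta$ is assumed to be less than a suitable absolute constant. Let
$X_0,X_1,X_2$ be successive states of the chain with transition matrix~$P$, and define
\[
  \rho(x,y):=\dtv\bigl(P(x,\cdot),P(y,\cdot)\bigr),\qquad
  \omega(x):=\E_x\,\rho(x,X_1).
\]
The $\pi_i$ will be obtained from rows $P(z,\cdot)$ for which $\omega(z)$ is of
order~$\delta$. Call a function $u$ \emph{slow} if $u=Pg$ for some
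$g\colon S\to[0,1]$. Slow functions satisfy $|Pu-u|\le\delta$, and $\rho(x,y)$ is the
supremum of $u(x)-u(y)$ over all slow~$u$.

\begin{lemma}\label{slow}
{\rm(i)} If $u$ is slow, then $\E_x\{u(X_2)-u(X_1)\}^2\le3\delta$ for all $x$.

\noindent{\rm(ii)} Let $F=\Phi(u_1,u_2)$, where $u_1,u_2$ are slow and
$\Phi\colon[0,1]^2\to[0,1]$ is $L$-Lipschitz in each argument. Then, for any
$g\colon S\to[0,1]$,
\[
  |P(gF)-P(F\cdot Pg)|\ \le\ \delta+2L\sqrt{3\delta}.
\]
\end{lemma}

\begin{proof}
The expectation in Part (i) is equal to
\[
  (P^2-P)(u^2)(x)-2P\{u\,(Pu-u)\}(x)\ \le\ 3\delta .
\]
For Part (ii), $P(gF)(x)$ is within $\delta$ of $\E_x\{g(X_2)F(X_2)\}$. By Part~(i),
this is within $2L\sqrt{3\delta}$ of $\E_x\{g(X_2)F(X_1)\}=P(F\cdot Pg)(x)$.
\end{proof}

We begin by finding one rough quasi-equilibrium when $S$ is finite. The idea of taking
a smallest set of a certain kind, and then smoothing it, is suggested by the argument
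of Kun (2016) for decomposing graphs into expanders.

\begin{lemma}\label{finite}
If $S$ is finite, there is a state $x$ such that
$\pr_x[\rho(x,X_1)\le1/4]>1/2$.
\end{lemma}

\begin{proof}
Let $\nu:=\sum_{n\ge0}(8/9)^n\nu_0P^n$, where $\nu_0$ is counting measure. Then $\nu$
is finite and positive, and $\nu P\le\frac98\nu$. Call a set $B$ \emph{visible} if
$P(y,B)\ge3/4$ for some~$y$, and choose a visible set $B$ with $\nu(B)$ minimal. Let $x$
maximize $f:=P\one_B$, and put $B':=\{f\ge f(x)-1/8\}$. Since $f\ge5/8$ on~$B'$,
\[
  \nu(B')\ \le\ \tfrac85\,\nu P(B)\ \le\ \tfrac95\,\nu(B)\ <\ 2\nu(B),
\]
so that $B'$ cannot contain two disjoint visible sets.

Because $\E_x\{f(x)-f(X_1)\}\le\delta$, we have $\pr_x[X_1\notin B']\le8\delta$, and
hence $\pr_x[X_2\notin B']\le9\delta$. Thus $H:=\{y\colon P(y,B')\ge0.99\}$
contains~$x$, and $P(x,H)\ge1-900\delta>1/2$. It remains to show that
$\rho(y,y')\le1/4$ for $y,y'\in H$.

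If not, there are a slow function $u$ and a number $a$ such that $u(y)>a+1/8$ and
$u(y')<a-1/8$. Then $\pr_y[u(X_1)\ge a+1/16]\ge1/16-\delta\ge1/20$, whereas, by
Lemma~\ref{slow}(i),
\[
  \pr_y\bigl[X_2\notin B'\ \text{ or }\ |u(X_2)-u(X_1)|\ge1/16\bigr]
  \ \le\ 0.01+769\,\delta\ \le\ 1/80 .
\]
Hence, given $u(X_1)\ge a+1/16$, the probability that $X_2\in B'\cap\{u>a\}$ is at
least $3/4$, and so this set is visible. Starting from $y'$ shows in the same way that
$B'\cap\{u<a\}$ is visible, a contradiction.
\end{proof}

Now let $S$ be countable, and fix $\eta:=10^{-4}$. A \emph{trap} is a non-empty finite
set $A$ such that $P(y,A)\ge\eta$ for all $y\in A$.

\begin{lemma}\label{trap}
There is an absolute constant $C_0$ such that every trap contains a state $z$ with
$\omega(z)\le C_0\delta$.
\end{lemma}

\begin{proof}
Let $A$ be a trap, write $b:=P\one_A$, and define the stochastic matrix
$P_A(y,z):=P(y,z)/b(y)$ for $y,z\in A$. We first show that
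\begin{equation}\label{restrict}
  \dtv(P_A,P_A^2)\ \le\ C\sqrt\delta .
\end{equation}
Take $g\colon S\to[0,1]$ vanishing outside $A$, and put
\[
  f:=Pg\le b,\qquad F:=\min\{1,f/\max(b,\eta)\},\qquad G:=\min\{1,b/\eta\}.
\]
Then $F=P_Ag$ on $A$, and $bF=fG$ and $gG=g$ everywhere. Two applications of
Lemma~\ref{slow}(ii), with $L=1/\eta$, give
\[
  |P(\one_AF)-P(bF)|\le C\sqrt\delta,\qquad |P(fG)-Pg|\le C\sqrt\delta .
\]
On $A$, we have $P(\one_AF)=bP_A^2g$, $Pg=bP_Ag$ and $b\ge\eta$, and \eqref{restrict}
follows.

Lemma~\ref{finite} can thus be applied to $P_A$. It yields a distribution $\phi$ on $A$
and a set $K\subset A$ such that $\phi(K)>1/2$ and $\dtv(P_A(y,\cdot),\phi)\le1/4$ for
$y\in K$. With $c:=\eta/4$, this implies that
\begin{equation}\label{overlap}
  P(y,B)\ \ge\ c\qquad\text{whenever } y\in K \text{ and } \phi(B)\ge1/2 .
\end{equation}
For a slow function $u$, let $m_u$ be a median of $u$ under $\phi$. By \eqref{overlap},
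$\E_y\{u(X_1)-u(y)\}^2\ge c\{u(y)-m_u\}^2$ for $y\in K$, and so Lemma~\ref{slow}(i)
gives $P\{\one_K(u-m_u)^2\}\le3\delta/c$. Writing $w:=P\one_K$, and using
Lemma~\ref{slow}(i) again, we find that
\begin{equation}\label{median}
  P\{w\,(u-m_u)^2\}(x)\ =\ \E_x\bigl\{\one_K(X_2)(u(X_1)-m_u)^2\bigr\}
  \ \le\ 6\delta/c+6\delta
\end{equation}
for all $x$ and all slow $u$.

Now $w\ge c$ on $K$, and hence $m_w\ge c$. Define $W:=\{w\ge c/2\}\supset K$ and
$\ell(y):=P(y,S\setminus W)$. Taking $u=w$ in \eqref{median} shows that
$\pr_x[c/2\le w(X_1)\le3c/4]\le C\delta$, and Lemma~\ref{slow}(i) shows that
$\pr_x[w(X_1)>3c/4,\,X_2\notin W]\le C\delta$. Therefore
\begin{equation}\label{leak}
  P(\one_W\ell)(x)\ =\ \pr_x[X_1\in W,\,X_2\notin W]\ \le\ C\delta
  \qquad\text{for all } x .
\end{equation}
Furthermore, by \eqref{median} and the Cauchy--Schwarz inequality,
\[
  |u(y)-m_u|\ \le\ \delta+P|u-m_u|(y)\ \le\ \ell(y)+C\sqrt\delta
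\]
for every $y$ and every slow $u$. Hence $W':=\{\ell\le1/8\}$ has $\rho$-diameter at
most $1/2$. By \eqref{leak}, we also have $P(y,S\setminus W')\le\ell(y)+C\delta$.

For any states $y$ and $y'$, let $(X_1,X_1')$ be a maximal coupling of $P(y,\cdot)$ and
$P(y',\cdot)$. Then
\[
  \rho(y,y')\ \le\ 2\delta+\E\rho(X_1,X_1')
  \ \le\ \tfrac12\rho(y,y')+\ell(y)+\ell(y')+C\delta .
\]
Thus $\rho(y,y')\le2\ell(y)+2\ell(y')+C\delta$, and, since $\ell$ is slow,
$\omega\le4\ell+C\delta$. Finally, taking $x\in K$ in \eqref{leak} gives
$c\min_K\ell\le C\delta$, which completes the proof.
\end{proof}

The next lemma is what allows $S$ to be infinite. It shows that a single step is
unlikely to end in a region containing no trap, provided that the complement of the
region is almost closed.

\begin{lemma}\label{order}
Suppose that $P(y,Z)\ge1-\eta$ for all $y$ in a set $Z$, possibly empty, and that
$S\setminus Z$ contains no trap. Then $P(x,S\setminus Z)\le1/10$ for all $x\in S$.
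\end{lemma}

\begin{proof}
Each non-empty finite $A\subset S\setminus Z$ has an element $y$ with $P(y,A)<\eta$.
Placing it first, and repeating with the rest of $A$, we obtain a linear order on $A$
such that $P(y,\{z\in A\colon z\succeq y\})<\eta$ for all $y\in A$. Let $A$ increase to
$S\setminus Z$, along a subsequence on which the order of each pair is eventually
constant. The limit is a linear order on $S\setminus Z$ such that
\[
  P(y,\{z\in S\setminus Z\colon z\succeq y\})\ \le\ \eta,\qquad y\in S\setminus Z .
\]

Fix $y_1\prec\dots\prec y_n$ in $S\setminus Z$. Put $L_0:=\emptyset$, $L_{n+1}:=S$, and
$L_j:=Z\cup\{z\colon z\prec y_j\}$ for $1\le j\le n$. Then $P(y,L_j)\ge1-\eta$ for all
$y\in L_j$. Since $P^2(x,L_j)\le P(x,L_j)+\delta$, it follows that
\begin{equation}\label{enter}
  \pr_x[X_1\notin L_j,\,X_2\in L_j]\ \le\ \delta+\eta\ \le\ 2\eta .
\end{equation}
Let $\theta:=\sqrt\eta=0.01$, and call $y\in L_j\setminus L_{j-1}$ \emph{leaky} if
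$P(y,L_{j-1})\ge\theta$. All of $y_1,\dots,y_n$ are leaky. Let $\Lambda_j$ be the set of
leaky states in $L_j$, and let $v_j:=\sup_xP(x,\Lambda_j)$.

By \eqref{enter}, $P(x,\Lambda_j\setminus\Lambda_{j-1})\le2\theta$ for all~$x$, so that
$v_j\le v_{j-1}+2\theta$. Also, from any state that is not leaky, the probability of
moving to a leaky state is at most $\theta+2\theta+\eta\le4\theta$. Considering
separately the cases $X_1\notin L_j$, $X_1\in L_j\setminus\Lambda_j$ and
$X_1\in\Lambda_j$, we deduce that
\[
  v_j\ \le\ \delta+\sup_x\pr_x[X_2\in\Lambda_j]
  \ \le\ \delta+2\eta+4\theta+v_j^2\ \le\ 0.05+v_j^2 .
\]
Hence no $v_j$ lies in $[0.1,0.9]$. Since $v_0=0$ and the increments are at most
$0.02$, we have $v_{n+1}<0.1$. Thus $P(x,\{y_1,\dots,y_n\})<0.1$ for every finite subset
$\{y_1,\dots,y_n\}$ of $S\setminus Z$.
\end{proof}

\begin{theorem}\label{factor}
Let $P$ be a stochastic matrix on a countable set, with $\dtv(P,P^2)\le\delta$ for some
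$\delta>0$. Then $P$ has a $C\delta$-factorization in which the $\pi_i$ have disjoint
supports.
\end{theorem}

\begin{proof}
We may suppose that $\delta$ is small, since otherwise $I$ can be taken to be a single
point. Let $Z_0:=\{\omega\le C_0\delta\}$ and $\Delta(y):=\inf_{z\in Z_0}\rho(y,z)$,
with $\Delta:=1$ if $Z_0$ is empty, and let $Z:=\{\Delta<\sqrt\delta\}$. By
Lemma~\ref{trap}, $S\setminus Z$ contains no trap. If $\rho(y,z)<\sqrt\delta$ for some
$z\in Z_0$, then
\[
  P(y,S\setminus Z)\ \le\ \sqrt\delta+\omega(z)/\sqrt\delta\ \le\ \eta .
\]
Lemma~\ref{order} therefore shows that $Z_0$ is not empty, and that
\[
  \beta\ :=\ \sup_xP\Delta(x)\ \le\ \sqrt\delta+1/10\ \le\ 1/2 .
\]
This bound can be improved. Since $P\Delta$ takes values in $[0,\beta]$, we have
\[
  P\Delta(y)\ \le\ \delta+P^2\Delta(z)+\beta\rho(y,z)
  \ \le\ 2\delta+\omega(z)+\beta\rho(y,z)
\]
for all $y\in S$ and $z\in Z_0$. Thus $P\Delta\le C\delta+\beta\Delta$. Applying $P$
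once more gives $\beta\le C\delta+\beta^2$, and hence $\beta\le C\delta$.

For $z,z'\in Z_0$, the triangle inequality gives
\[
  \rho(z,z')\{1-\rho(z,z')\}
  \ =\ \sum_y\min\{P(z,y),P(z',y)\}\,\rho(z,z')\ \le\ \omega(z)+\omega(z'),
\]
so that $\rho(z,z')$ is either at most $4C_0\delta$ or at least $1-4C_0\delta$. Let
$(z_i,\,i\in I)$ be a maximal family in $Z_0$ with mutual distances exceeding $1/2$.
Then $S$ can be partitioned into sets $S_i$, $i\in I$, such that
\[
  \rho(y,z_i)\ \le\ \Delta(y)+5C_0\delta,\qquad y\in S_i .
\]
Because the $z_i$ are at least $1-4C_0\delta$ apart, $S_i$ contains every $y$ with
$\rho(y,z_i)\le1/4$. Hence $P(z_i,S_i)\ge1-4C_0\delta$.

Let $\pi_i$ be $P(z_i,\cdot)$ conditioned on $S_i$, and let $U(x,i):=P(x,S_i)$. Then
\[
  \dtv\bigl(P^2(x,\cdot),UV(x,\cdot)\bigr)
  \ \le\ \sum_i\sum_{y\in S_i}P(x,y)\,\dtv(P(y,\cdot),\pi_i)\ \le\ \beta+9C_0\delta ,
\]
and $VU(i,i)=\pi_iP(S_i)\ge P^2(z_i,S_i)-4C_0\delta\ge1-C\delta$, as required.
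\end{proof}

\remark
The quasi-equilibria are essentially unique. Suppose that $(U,V)$ and
$(\tilde U,\tilde V)$ are both $\e$-factorizations of $P$. By \eqref{pure}, $\pi_i$ is
within $2\e$ of $\pi_iP$, and so within $3\e$ of a mixture of the $\tilde\pi_j$. Hence
$\inf_j\dtv(P(y,\cdot),\tilde\pi_j)$ has mean at most $5\e$ under~$\pi_i$, and
$\inf_j\dtv(\pi_i,\tilde\pi_j)\le7\e$. Distinct members of either family are at least
$1-2\e$ apart, so for small $\e$ this matches the two families one to one.

\section{The Markov approximation}\label{markov}

Given a factorization, the obvious candidate for the reduced transition matrix is
$VPU$, but this does not work for all time. Let $S=\{0,1,2\}$ with $0$ absorbing, and
let $P(1,2)=P(2,0)=\e$ and $P(1,1)=P(2,1)=1-\e$. The point masses at $0$ and $1$, with
$U$ assigning state~$2$ to the second of them, give an $\e$-factorization for which
$VPU=\Id$. Yet absorption is certain.

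To retain such small effects, we replace the approximate factorization by an exact
minorization, which gives regeneration in the manner of Athreya \& Ney (1978) and
Nummelin (1978). The passage to two steps is a quantitative form of the argument used
to construct small sets (Jain \& Jamison 1967).

\begin{lemma}\label{minor}
Let $(U,V)$ be an $\e$-factorization of $P$, with $0<\e\le1/26$, and let $h:=6\e$. Then
there are stochastic matrices $U'$, $V'$ and $D$ such that
\begin{equation}\label{split}
  P^2\ =\ (1-h)U'V'+hD,
\end{equation}
where $\dtv(U,U')\le2\e$, $\dtv(V,V')\le4\e$, and $V'(i,\cdot)$ is absolutely continuous
with respect to $\pi_i$.
\end{lemma}

\begin{proof}
Define
\[
  a(x,z):=\min\Bigl\{1,\frac{P(x,z)}{UV(x,z)}\Bigr\},\qquad
  a_i(z,y):=\min\Bigl\{1,\frac{P(z,y)}{\pi_i(y)}\Bigr\},
\]
with value $1$ where the denominator vanishes, and set
\[
  f_i(x):=\sum_z\pi_i(z)\{1-a(x,z)\},\qquad g_i(y):=\sum_z\pi_i(z)\{1-a_i(z,y)\}.
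\]
Then $\sum_iU(x,i)f_i(x)\le\e$, by \eqref{eps-fact}, and
$\sum_y\pi_i(y)g_i(y)\le2\e$, by \eqref{pure}. Since $aa_i\ge a+a_i-1$,
\begin{align*}
  P^2(x,y)\ &\ge\ \sum_iU(x,i)\pi_i(y)\sum_z\pi_i(z)a(x,z)a_i(z,y)\\
  &\ge\ \sum_iU(x,i)\pi_i(y)\{1-f_i(x)-g_i(y)\}_+\\
  &\ge\ \sum_i\bigl[U(x,i)\{1-2f_i(x)\}_+\bigr]\,\bigl[\pi_i(y)\{1-2g_i(y)\}_+\bigr],
\end{align*}
where the last step uses $(s+t)/2\ge st$ for $s,t\in[0,1]$. The two matrices in square
brackets are dominated by $U$ and $V$, and have row sums at least $1-2\e$ and $1-4\e$,
respectively. Normalizing their rows gives $U'$ and~$V'$, with $P^2\ge(1-6\e)U'V'$.
\end{proof}

The next lemma controls the timing of the switches. We write $\Po$ and $\Bi$ for the
Poisson and binomial distributions, with $\Bi(m,p)\{n\}:=0$ if $m<n$.

\begin{lemma}\label{clock}
Let $\xi_1,\xi_2,\dots$ be independent and identically distributed on $\Z_+$, with
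$a:=\E\xi_1\le1$ and $\E\xi_1^2\le2$, and let $A_n:=\xi_1+\dots+\xi_n$. For
$0<p\le1/2$ and an integer $s\ge1$, put $\mu:=ps/(1+pa)$. Then
\[
  \E\sum_{n\ge0}\bigl(\Po(\mu)\{n\}-\Bi(s-A_n,p)\{n\}\bigr)_+\ \le\ Cp .
\]
\end{lemma}

\begin{proof}
Take integers $0\le n<m$, and write $\lambda:=pm$. From
$\log\{m!/(m-n)!\}\ge\int_{m-n}^m\log x\,dx$ and $\log x\le x-1$, we have
\[
  \log\frac{\Po(\lambda)\{n\}}{\Bi(m,p)\{n\}}
  \ \le\ (m-n)\log\frac{m-n}{m-\lambda}+n-\lambda
  \ \le\ \frac{(n-\lambda)^2}{m-\lambda}\ \le\ \frac{2p(n-\lambda)^2}{\lambda},
\]
and also
\[
  \log\frac{\Po(\mu)\{n\}}{\Po(\lambda)\{n\}}
  \ =\ n\log\frac\mu\lambda+\lambda-\mu\ \le\ \frac{(\mu-\lambda)(n-\lambda)}{\lambda}.
\]
Now let $W\sim\Po(\mu)$ be independent of the $\xi_k$, and take $n=W$ and $m=s-A_W$.
The quantity to be bounded is
\[
  \E\bigl(1-\Bi(m,p)\{W\}/\Po(\mu)\{W\}\bigr)_+ .
\]
Here $\lambda=\mu-pZ$, where $Z:=A_W-a\mu$ satisfies $\E Z^2=\mu\E\xi_1^2\le2\mu$. By
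Markov's inequality, we have $A_W\le\mu/(2p)$ and $W\le\mu/(4p)$, except on an event of
probability at most~$6p$. Off this event, $\lambda\ge\mu/2$ and $W<m$, and the two
inequalities above give
\[
  \log\frac{\Po(\mu)\{W\}}{\Bi(m,p)\{W\}}\ \le\ Cp\,\frac{Z^2+(W-\mu)^2}{\mu}.
\]
The right hand side has expectation at most $Cp$. Since $(1-e^{-x})_+\le x_+$, the
lemma follows.
\end{proof}

\begin{theorem}\label{discrete}
Let $(U,V)$ be any $\e$-factorization of $P$, with $\e>0$. Then there is a conservative
$Q$-matrix $R$ on $I$ such that $\sup_i|R(i,i)|\le7\e$ and
\[
  \sup_{n\ge1}\ \dtv\bigl(P^n,\,Ue^{nR}V\bigr)\ \le\ C\e .
\]
\end{theorem}

\begin{proof}
We may suppose that $\e\le1/26$, taking $R=0$ otherwise. In the notation of
Lemma~\ref{minor}, define
\begin{equation}\label{R-def}
  M_k:=(1-h)h^kV'D^kU',\qquad M:=\sum_{k\ge0}M_k,\qquad R:=\tfrac12(1-h)(M-\Id).
\end{equation}
The matrix $M$ is stochastic. With $p:=13\e\le1/2$, we have
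$M_0(i,i)\ge(1-6\e)(1-7\e)\ge1-p$, which gives the bound on $R(i,i)$.

Expand $V'(P^2)^s$ by means of \eqref{split}, and keep only the terms whose last factor
is $U'V'$. This shows that, entry by entry,
\begin{equation}\label{expand}
  V'P^{2s}\ \ge\ \sum_{m\ge1}\ \sum_{k_1+\dots+k_m=s-m}M_{k_1}\cdots M_{k_m}V',
  \qquad s\ge1 .
\end{equation}
Write $M_0=(1-p)\Id+pM_0'$, and $M_k=pM_k'$ for $k\ge1$. The matrices $M_k'$ are
non-negative, and $M':=\sum_kM_k'$ is stochastic. Fix $i\in I$, and let $(J_n,\xi_n)$ be
the Markov chain with $J_0=i$ and
\[
  \pr[J_n=j,\ \xi_n=k\mid\text{the past}]\ =\ M_k'(J_{n-1},j).
\]
All the rows of $M'_k$ have the same sum, which is $(1-h)h^k/p$ if $k\ge1$. Hence the
$\xi_n$ are independent and identically distributed, although they need not be
independent of the~$J_n$, and
\[
  a=\E\xi_1=\frac{h}{(1-h)p}\le1,\qquad \E\xi_1^2=\frac{h(1+h)}{(1-h)^2p}\le2 .
\]

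Now substitute for the $M_k$ in \eqref{expand}. A product of $n$ factors $pM_k'$, with
indices adding up to $A$, occurs with $m=s-A$. It is accompanied by $m-n$ factors
$(1-p)\Id$, which can be placed in $\binom mn$ ways. Thus
\[
  V'P^{2s}(i,\cdot)\ \ge\ \E\sum_{n\ge0}\Bi(s-A_n,p)\{n\}\,V'(J_n,\cdot).
\]
On the other hand, $2sR=\mu(M'-\Id)$, where $\mu=(1-h)ps=ps/(1+pa)$, and so
\[
  e^{2sR}V'(i,\cdot)\ =\ \E\sum_{n\ge0}\Po(\mu)\{n\}\,V'(J_n,\cdot).
\]
Both left hand sides are probability distributions, and Lemma~\ref{clock} therefore
gives $\dtv(V'P^{2s},e^{2sR}V')\le C\e$. This is trivially true also for $s=0$.

Since $\dtv(P,UV')\le5\e$, it follows that $\dtv(P^{2s+1},Ue^{2sR}V)\le C\e$ for all
$s\ge0$. The proof is completed by noting that $\dtv(P^{n+1},P^n)\le4\e$ for $n\ge1$,
and that $\dtv(e^{(t+u)R},e^{tR})\le7\e u$ for $t,u\ge0$.
\end{proof}

We can now prove the main result. Let $X$ be a non-explosive continuous time Markov
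chain on a countable set $S$, with transition matrices $P_t$. Any absorbing states are
included in~$S$.

\medskip
\noindent{\bf Condition Q.}\ {\sl For some $T>0$ and $\delta>0$, we have
$\dtv(P_t,P_T)\le\delta$ for all $T\le t\le2T$.}

\begin{theorem}\label{main-thm}
Under Condition Q, there are a countable set $I$, mutually singular distributions
$(\pi_i,\,i\in I)$ on $S$, a stochastic matrix $U$ on $S\times I$ and a conservative
$Q$-matrix $R$ on $I$ such that, for an absolute constant $C$,
\begin{align*}
  {\rm(i)}\quad&|R(i,i)|\le C\delta/T\ \text{ and }\
      \sum_y\pi_i(y)U(y,i)\ge1-C\delta\ \text{ for all } i\in I;\\
  {\rm(ii)}\quad&\dtv\Bigl(\law_x(X(t)),\ \sum_{j\in I}(Ue^{tR})(x,j)\,\pi_j\Bigr)
      \le C\delta\ \text{ for all } x\in S,\ t\ge T .
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorems \ref{factor} and~\ref{discrete} to $P:=P_T$, and divide the resulting
$Q$-matrix by~$T$. This proves Part~(i), and Part~(ii) for multiples of~$T$. For other
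$t\ge T$, let $n:=\lfloor t/T\rfloor$. Then $\dtv(e^{tR},e^{nTR})\le C\delta$, and
\[
  \dtv(P_t,P_{nT})\ \le\ \dtv(P_{t-(n-1)T},P_T)\ \le\ \delta .\qedhere
\]
\end{proof}

\remark
Condition Q is also necessary. If an approximation of the form in Part~(ii) has error
at most $\e$ and jump rates at most $\e/T$, then Condition~Q holds with $\delta=3\e$.
Thus, for every chain and every~$T$, the infimum of such $\e$ and the infimum of the
admissible $\delta$ agree up to absolute constant factors.

\medskip
Let $Y$ denote the chain with $Q$-matrix $R$ and initial distribution $U(x,\cdot)$. A
bound in total variation says nothing about expectations, but the construction also
preserves the mean time to extinction, however large it may be.

\begin{theorem}\label{extinction}
Suppose that Condition Q holds with $\delta$ less than a suitable absolute constant, and
that $0\in S$ is absorbing. Then the choices in Theorem~\ref{main-thm} can be made so
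that $Y$ has an absorbing state $0$, with $\pi_0\{0\}=1$, and so that, for every $x$,
the times $\zeta_X$ and $\zeta_Y$ at which $X$ and $Y$ reach $0$ satisfy
\[
  \sup_{t\ge T}\bigl|\pr_x[\zeta_X\le t]-\pr[\zeta_Y\le t]\bigr|\ \le\ C\delta .
\]
The two means are either both infinite, or satisfy
$|\E_x\zeta_X-\E\zeta_Y|\le3T$.
\end{theorem}

\begin{proof}
Keep the same $R$, but replace $V$ by $V'$ and $U$ by $(1-h)\sum_{k\ge0}h^kD^kU'$. Each
changes by at most $C\delta$, and the rows of $V'$ still have disjoint supports. Row $0$
of \eqref{split} shows that $D(0,0)=1$, and that $V'(i,0)=1$ whenever $U'(0,i)>0$. By
disjointness, there is just one such $i$, which we call~$0$, and no other row of $V'$
charges the state~$0$. Then $M(0,0)=1$, and the first bound follows from
Theorem~\ref{main-thm}(ii).

Realize the chain $(X(2kT),\,k\ge0)$ by means of \eqref{split}. At each step, with
probability $h$, it moves according to $D$. Otherwise it \emph{regenerates}: a label $i$
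is drawn from $U'$, and the new state from $V'(i,\cdot)$. The successive labels form a
Markov chain with transition matrix $M$, and the first label has the distribution
of~$Y(0)$. Let $\kappa:=\lceil\zeta_X/2T\rceil$, and let $\sigma$ be the step at which
label $0$ is first drawn. Then
\[
  \E\kappa\ \le\ \E\sigma\ \le\ \E\kappa+1/(1-h).
\]
Given the past, each wait for a regeneration has mean $1/(1-h)$ steps, whereas $Y$ makes
transitions according to $M$ at rate $(1-h)/2T$. By Wald's identity,
$2T\,\E\sigma=\E\zeta_Y+2T/(1-h)$. Since $\zeta_X\le2T\kappa\le\zeta_X+2T$ and
$h\le1/4$, the result follows.
\end{proof}

Countability of the state space can be replaced by the existence of densities, so that
elliptic diffusions, for example, are also covered.

\begin{theorem}\label{densities}
Theorem~\ref{main-thm} remains true, with $I$ countable and with sums over $S$ read as
integrals, for a Markov process on a countably generated measurable space $S$, provided
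that $P_T(x,dy)=q(x,y)\lambda(dy)$ for a $\sigma$-finite measure $\lambda$ and a jointly
measurable function $q$.
\end{theorem}

\begin{proof}
Let $P:=P_T$. Since $L^1(\lambda)$ is separable, $S$ can be divided into countably many
measurable cells of $\rho$-diameter at most~$\delta$. Choose a point $x_l$ in each
cell~$l$. Let $G$ be the kernel sending each point to its cell, and let
$H(l,\cdot):=P(x_l,\cdot)$. Then $\dtv(P,GH)\le\delta$ and $\dtv(HP,H)\le\delta$. Hence
the matrix $\bar P:=HG$ satisfies $\dtv(\bar P,\bar P^2)\le2\delta$, and has a
$C\delta$-factorization $(\bar U,\bar V)$.

Put $U:=G\bar U$ and $V:=\bar VH$. Because $\dtv(P,G\bar PH)\le3\delta$ and
$VU=\bar V\bar P\bar U$, this is a $C\delta$-factorization of~$P$. Conditioning $\pi_i$
on $\{U(\cdot,i)>1/2\}$ changes it by at most $C\delta$, and makes the $\pi_i$ mutually
singular. They have densities with respect to~$\lambda$, so the proof of
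Lemma~\ref{minor} applies, with densities in place of matrix entries. The rest of the
argument is unchanged.
\end{proof}

\remark
Condition Q is uniform in the initial state, and so it can fail for models, such as the
Ricker model in Barbour \& Pollett (2012), that return slowly from remote states.
Their device of a returned process deals with this. Suppose that \eqref{plateau} holds
only for $x$ in a set $S'$, and that $P_T(x,S')\ge1-\delta$ for $x\in S'$. Redirecting
to a fixed $s\in S'$ all the mass of $P_T$ that leaves $S'$ gives a matrix $\tilde P$
on $S'$ with $\dtv(\tilde P,\tilde P^2)\le4\delta$. Applying Theorems \ref{factor}
and~\ref{discrete} to $\tilde P$ shows that Theorem~\ref{main-thm}(ii) holds for
$x\in S'$, with the additional error
$2\pr_x[X(kT)\notin S'\text{ for some integer }k\le t/T]$.

\section{Markov population processes}\label{MPP}

We now return to the process $X_N$ with transitions \eqref{model}. Let
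$B\subset(0,\infty)^d$ be a compact box. Suppose that the $\alpha_J$ are positive and
twice continuously differentiable in a neighbourhood of $B$, and that $\jj$ generates
$\Z^d$ as a semigroup. On leaving $NB$, the process is sent to a cemetery state~$0$.

Let $c_1,\dots,c_m$ be zeros of $F:=\sum_JJ\alpha_J$ in the interior of $B$, at each of
which all the eigenvalues of $DF$ have negative real parts. Our only global assumption
is that, for a dense set of initial points in $B$, the solution of $\dot\xi=F(\xi)$
either leaves $B$ or converges to one of the $c_i$. The dynamics on the remaining set
are arbitrary. Let $s_0:=0$, and let $s_i$ be a lattice point nearest to $Nc_i$. Let
$U(x,i)$ be the probability that $s_i$ is the first of $s_0,\dots,s_m$ to be visited,
starting from~$x$, and let $V$ have rows $\pi_i:=P_T(s_i,\cdot)$, $0\le i\le m$.

\begin{lemma}\label{patch}
There exists $\beta>0$ such that, for each $0<\gamma<\beta$ and all sufficiently large
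$N$, with $T:=e^{\gamma N}$,
\[
  \dtv(VU,\Id)\le Te^{-\beta N}\quad\text{and}\quad
  \sup_{T\le t\le2T}\dtv(P_t,UV)\le Te^{-\beta N}.
\]
\end{lemma}

\begin{proof}
The positive constants $b_1,b_2,\dots$ below depend only on the model. Choose positive
definite quadratic forms $w_i$ in $\xi-c_i$, and disjoint ellipsoids
$E_i:=\{w_i\le b_1\}$ in the interior of $B$, such that
$\nabla w_i\cdot F\le-b_2w_i$ on~$E_i$. For a small fixed $\theta>0$, Taylor's
expansion shows that the generator of $X_N$, applied to
$g(x):=\exp\{\theta Nw_i(x/N)\}$, is at most $(b_3-b_4Nw_i)g\le b_5$ on $NE_i$. By
Dynkin's formula,
\begin{equation}\label{exit}
  \pr_{s_i}[X_N\text{ leaves }NE_i\text{ by time }2T]\ \le\ b_6Te^{-\theta b_1N}.
\end{equation}

Next, we show that there is a $t_0$, not depending on $N$, such that
\begin{equation}\label{doeblin}
\begin{aligned}
  P_{t_0}(x,\{s_0,\dots,s_m\})\ &\ge\ e^{-\gamma N/2}&&\text{for all }x;\\
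  P_{t_0}(x,s_i)\ &\ge\ e^{-\gamma N/2}&&\text{for all }x\in NE_i .
\end{aligned}
\end{equation}
Fix a small $\kappa>0$. Two lattice points at distance at most $2\kappa N$ are joined by
a path of $k\le b_7\kappa N$ jumps from $\jj$, which we stop if it leaves $NB$. The
probability that $X_N$ makes exactly these jumps in a time interval of length $\kappa$
is at least
\[
  e^{-b_8\kappa N}(b_9\kappa N)^k/k!\ \ge\ e^{-b_{10}\kappa N}.
\]
Choose a finite $\kappa$-net of $B$ from the interior points of the dense set. From any
$x\ne0$, a path as above leads either to absorption or to the lattice point nearest
$N\xi$, for some $\xi$ in the net. By the law of large numbers (Kurtz 1970), for a large
fixed $t_1$, the process is either absorbed or within $\kappa N$ of some $s_i$ a time
$t_1$ later, with probability at least~$1/2$. In the latter case, a second path leads
to~$s_i$. Starting in $NE_i$, we omit the first path, and apply the law of large numbers
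for time $t_1+\kappa$. Taking $t_0:=t_1+2\kappa$, with $\kappa$ small enough,
gives~\eqref{doeblin}.

By \eqref{doeblin}, one of the $s_i$ is visited by time $T/2$, except with probability
at most $(1-e^{-\gamma N/2})^{\lfloor T/2t_0\rfloor}$, which is smaller than any
exponential in~$N$. With the same exceptional probability, two copies of $X_N$ can be
coupled so as to meet by time $T/2$, unless one of them is outside $NE_i$ at some
earlier time. Apply this to the process started in $s_i$ and to a time shift of it. In
view of \eqref{exit},
\[
  \dtv(P_t(s_i,\cdot),\pi_i)\ \le\ b_{11}Te^{-\theta b_1N},\qquad T/2\le t\le2T .
\]
The strong Markov property now gives the bound on $\dtv(P_t,UV)$, for any
$\beta<\theta b_1$. Finally, $\pi_i$ is within $O(Te^{-\theta b_1N})$ of
$\pi_iP_T=P_{2T}(s_i,\cdot)$, and hence of $\sum_jVU(i,j)\pi_j$. By \eqref{exit}, the
$\pi_j$ are concentrated, to the same accuracy, on the disjoint sets
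$\{0\},NE_1,\dots,NE_m$. This gives the bound on $\dtv(VU,\Id)$.
\end{proof}

Now form a metapopulation $\mathbf X$ from $n$ copies of $X_N$, evolving independently,
together with arbitrary further transitions, whose total rate is at most $r$ in every
state. These may represent migration, recolonization of empty patches, or catastrophes
affecting many patches at once.

\begin{theorem}\label{meta}
Let $\beta$, $\gamma$ and $N$ be as in Lemma~\ref{patch}. For all $n\ge1$ and $r\ge0$,
there is a Markov chain $Y$ on $\{0,1,\dots,m\}^n$ such that, for every initial state
$\mathbf x$ and all $t\ge e^{\gamma N}$,
\[
  \dtv\Bigl(\law_{\mathbf x}(\mathbf X(t)),\
     \sum_{\mathbf i}\pr[Y(t)=\mathbf i]\,\pi_{i_1}\otimes\dots\otimes\pi_{i_n}\Bigr)
  \ \le\ Ce^{\gamma N}\bigl(ne^{-\beta N}+r\bigr),
\]
where $Y(0)$ has distribution $U(x_1,\cdot)\otimes\dots\otimes U(x_n,\cdot)$.
\end{theorem}

\begin{proof}
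Let $T:=e^{\gamma N}$ and $\e:=nTe^{-\beta N}+2rT$. The probability that any of the
further transitions occurs by time $2T$ is at most $2rT$, and total variation distance
is subadditive over products. By Lemma~\ref{patch}, the transition matrices of
$\mathbf X$ are thus within $\e$ of $U^{\otimes n}V^{\otimes n}$ throughout $[T,2T]$,
and $V^{\otimes n}U^{\otimes n}$ is within $\e$ of the identity. Apply
Theorem~\ref{discrete} to this factorization, and interpolate between multiples of $T$
as in the proof of Theorem~\ref{main-thm}.
\end{proof}

For $n=1$ and $r=0$, this extends the approximation in Section~4 of Barbour \& Pollett
(2012) to several equilibria and to all initial states, with no upper limit on~$t$. The
price is a later starting time, which allows for escape from the boundaries of the
basins of attraction. For general $n$, the chain $Y$ is a patch occupancy model on
$(m+1)^n$ states. Since the constant does not depend on this number, the error can be
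exponentially small in $N$, for all time, even with exponentially many patches. The
rates of $Y$ are those given by \eqref{R-def}, divided by~$T$. We do not claim that
they can be replaced by simpler asymptotic equivalents without losing the uniformity
in time.

\end{document}
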